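\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\X}{\mathbf{X}}

\title[Convexity preserving via a Hopf formula]{Convexity preserving for Hamilton-Jacobi equations in Busemann spaces via a Hopf formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Nakayasu proved that, in a complete Busemann space, a Hamilton-Jacobi equation with a continuous non-decreasing Hamiltonian keeps Lipschitz convex initial data convex. We give a short proof of their theorem by writing down the solution. The formula, of Hopf type, is a supremum of convex functions, and both viscosity inequalities are checked directly from the definition. The proof also yields joint convexity in space and time, and it extends to spaces that satisfy Busemann's condition only locally.
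\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Liu and Nakayasu \cite{LN} on the Cauchy problem
\begin{equation}\tag{HJ}\label{hj}
\begin{cases}
\partial_t u+H(|\nabla u|)=0 &\text{in $\X\times(0,\infty)$,}\\
u(\cdot,0)=u_0 &\text{in $\X$.}
\end{cases}
\end{equation}
Here $(\X,d)$ is a complete geodesic space, $|\nabla u|$ is the local slope in the space variable, and $H$ is a continuous non-decreasing function on $\Rp:=[0,\infty)$. Solutions are taken in the metric viscosity sense of Gangbo and \'Swi\k{e}ch \cite{GS1,GS2}; see \cite{AF,GHN} for related theories. The theorem says that if $\X$ is a Busemann space and $u_0$ is Lipschitz and geodesically convex, then the solution is geodesically convex at every time.

\subsection{Background and motivations}

In Euclidean spaces, convexity of solutions is usually obtained from a convexity maximum principle \cite{Kor,GGIS} or by studying the convex envelope \cite{ALL}. A recent application of the second method to first order Neumann problems is given in \cite{LL}.

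For geodesic spaces, \cite{LN} offers two arguments. One uses the Hopf-Lax formula and is limited to convex Hamiltonians. The other, which is the only earlier proof of the full theorem known to us, adapts the convexity maximum principle. It estimates the slope of the distance to a moving midpoint, builds barriers from that distance, and applies the comparison principle three times to get a growth bound. It then uses Ekeland's principle on a penalized function of three space and three time variables.

There is an older explanation of convexity for first order equations. For convex $u_0$ on $\R^N$, Hopf \cite{Ho} proposed
\begin{equation}\label{classical hopf}
u(x,t)=\sup_{\xi\in\R^N}\inf_{a\in\R^N}\bigl\{u_0(a)+\xi\cdot(x-a)-tF(\xi)\bigr\}
\end{equation}
as a solution of $\partial_t u+F(\nabla u)=0$, where $F$ need not be convex. Bardi and Evans \cite{BE} showed that this is the viscosity solution; see also Lions and Rochet \cite{LR}. The formula is built from affine functions, of which a Busemann space may have none except the constants. Our observation is that, when $H$ is non-decreasing, the pairing $\xi\cdot(x-a)$ can be replaced by $p\,d(a,x)$ with a scalar $p\ge0$.

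\subsection{Main results}

The following statement contains the main theorem of \cite{LN} (Theorem 1.1 there), under the same hypotheses. The terminology is recalled in Sections \ref{sec convex} and \ref{sec viscosity}.

\begin{thm}[Main result]\label{thm main}
Let $(\X,d)$ be a complete Busemann space, let $H\colon\Rp\to\R$ be continuous and non-decreasing, and let $u_0\colon\X\to\R$ be Lipschitz and geodesically convex. Then the unique continuous metric viscosity solution of \eqref{hj} is
\begin{equation}\tag{H}\label{hopf}
u(x,t)=\sup_{p\ge0}\,\inf_{a\in\X}\bigl\{u_0(a)+p\,d(a,x)-tH(p)\bigr\},
\end{equation}
and it is jointly convex in $(x,t)$. In particular, $u(\cdot,t)$ is geodesically convex for every $t\ge0$.
\end{thm}

The proof consists of three observations about the right hand side $v$ of \eqref{hopf}.
\begin{enumerate}
\item For fixed $p$, the infimum is convex in $x$ and affine in $t$. So $v$ is jointly convex.
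\item For a maximizing $p$, the infimum has slope at most $p$ and time derivative $-H(p)$. So $v$ is a subsolution.
\item By joint convexity, a lower bound for $v$ near $(x,t)$ extends along geodesics down to time $0$. The resulting bound on $u_0$, inserted in \eqref{hopf}, is the supersolution inequality.
\end{enumerate}

There is no penalization, barrier or variational principle in this argument. The only result we quote is the uniqueness of solutions, which the theorem already presupposes in speaking of \emph{the} solution. Uniqueness holds in every complete geodesic space and involves no convexity. The proof in \cite{LN} relies on it too, in the stronger form of the comparison principle.

Several ingredients are not ours. Steps (2) and (3) follow the pattern of the known direct verification of \eqref{classical hopf}; see \cite{LR} and \cite[Section 3.4.2]{DM}. The infimum in \eqref{hopf} is the Pasch-Hausdorff envelope \cite[Example 9.11]{RW}, and step (1) is the midpoint computation that \cite{LN} applies to the Hopf-Lax formula. What appears to be new is the formula \eqref{hopf} in metric spaces, which makes that computation available for nonconvex $H$. A different representation for nonconvex Hamiltonians in geodesic spaces, by differential games, is due to Liu and Zhou \cite{LZ}.

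\subsection{Organization of the paper}

Section \ref{sec convex} fixes the notions of convexity. Section \ref{sec viscosity} recalls metric viscosity solutions and gives the elementary properties of \eqref{hopf}. Theorem \ref{thm main} is proved in Section \ref{sec main}. Section \ref{sec npc}, which that proof does not use, extends the result to Busemann NPC spaces.

\section{Convexity of spaces and functions}\label{sec convex}

A \emph{geodesic} in a metric space $(\X,d)$ is a curve $(\gamma_\lambda)_{\lambda\in[0,1]}$ with $d(\gamma_\lambda,\gamma_\mu)=|\lambda-\mu|\,d(\gamma_0,\gamma_1)$. The space is \emph{geodesic} if any two points are joined by such a curve. We write $M(x,y)$ for the set of midpoints $\gamma_{1/2}$ of geodesics from $x$ to $y$.

\begin{defi}[Busemann spaces]
A \emph{Busemann space} is a geodesic space in which
\begin{equation}\label{busemann}
2d(c,z)\le d(a,x)+d(b,y)\quad\text{whenever $c\in M(a,b)$ and $z\in M(x,y)$.}
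\end{equation}
\end{defi}

The choice $(a,b)=(x,y)$ shows that $M(x,y)$ then consists of a single point $m(x,y)$.

\begin{defi}[Geodesic and joint convexity]
A continuous function $f$ on a Busemann space is \emph{geodesically convex} if $2f(m(x,y))\le f(x)+f(y)$ for all $x,y$. For any geodesic space $\X$, a function $v$ on $\X\times[0,\infty)$ is \emph{jointly convex} if
\begin{equation}\label{joint}
\lambda\mapsto v\bigl(\gamma_\lambda,(1-\lambda)t+\lambda s\bigr)
\end{equation}
is convex on $[0,1]$ for every geodesic $\gamma$ and all $t,s\ge0$.
\end{defi}

\section{Metric viscosity solutions and Hopf formula}\label{sec viscosity}

From now on $\X$ is a geodesic space, $H\colon\Rp\to\R$ is continuous and non-decreasing, and $u_0$ is $K$-Lipschitz.

Write $[r]_\pm=\max\{\pm r,0\}$. The slopes of a function $\psi$ on $\X\times(0,\infty)$ are
\[
|\nabla^\pm\psi|(x,t)=\limsup_{y\to x}\frac{[\psi(y,t)-\psi(x,t)]_\pm}{d(x,y)},
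\qquad
|\nabla\psi|=\max\{|\nabla^+\psi|,|\nabla^-\psi|\},
\]
and $|\nabla\psi|^*$ is the upper semicontinuous envelope of $|\nabla\psi|$. Let $\mathcal C$ be the class of locally Lipschitz $\psi$ with continuous $\partial_t\psi$. Let $\underline{\mathcal C}$ (resp.\ $\overline{\mathcal C}$) consist of those $\psi\in\mathcal C$ for which $|\nabla\psi|$ is continuous and equals $|\nabla^-\psi|$ (resp.\ $|\nabla^+\psi|$).

\begin{defi}[Metric viscosity solutions]\label{def viscosity}
A continuous function $u$ is a \emph{subsolution} if
\begin{equation}\label{sub}
\partial_t\psi+H\bigl(\bigl[|\nabla\psi_1|-|\nabla\psi_2|^*\bigr]_+\bigr)\le0
\end{equation}
at each local maximum of $u-\psi$ in $\X\times(0,\infty)$, for all $\psi=\psi_1+\psi_2$ with $\psi_1\in\underline{\mathcal C}$ and $\psi_2\in\mathcal C$. It is a \emph{supersolution} if
\begin{equation}\label{super}
\partial_t\psi+H\bigl(|\nabla\psi_1|+|\nabla\psi_2|^*\bigr)\ge0
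\end{equation}
at each local minimum of $u-\psi$ in $\X\times(0,\infty)$, for all $\psi=\psi_1+\psi_2$ with $\psi_1\in\overline{\mathcal C}$ and $\psi_2\in\mathcal C$. It is a \emph{metric viscosity solution} if it is both.
\end{defi}

This is the definition used in \cite[Definition 4.1]{LN}. The infimum and supremum of $H$ over an interval that appear there have been evaluated at the endpoints, since $H$ is non-decreasing. The word ``unique'' in Theorem \ref{thm main} has the following meaning, as it does in \cite{LN}.

\begin{thm}[Uniqueness, {\cite[Section 7]{GS1}}]\label{thm unique}
If $\X$ is complete, then \eqref{hj} has at most one metric viscosity solution $u\in C(\X\times[0,\infty))$ such that
\begin{equation}\label{growth}
|u(x,t)|\le C\bigl(1+t+d(x_0,x)\bigr)\quad\text{on $\X\times[0,\infty)$}
\end{equation}
for some $C>0$ and $x_0\in\X$.
\end{thm}

The normalization $H(0)=0$, under which this result is quoted in \cite{LN}, is reached by passing to $H-H(0)$ and $u+tH(0)$.

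We now write the right hand side of \eqref{hopf} as
\begin{equation}\label{def v}
v(x,t)=\sup_{p\ge0}\{f_p(x)-tH(p)\},
\qquad
f_p(x)=\inf_{a\in\X}\{u_0(a)+p\,d(a,x)\}.
\end{equation}
The value $f_p(x)=-\infty$ is allowed.

\begin{lem}[Supporting cones]\label{lem cone}
For every $(x,t)\in\X\times[0,\infty)$ we have
\begin{equation}\label{bounds}
u_0(x)-tH(K)\le v(x,t)\le u_0(x)-tH(0),
\end{equation}
and there is $p\in[0,K]$ such that
\begin{equation}\label{cone}
v(y,s)-v(x,t)\ge-p\,d(x,y)-(s-t)H(p)\quad\text{for all $y\in\X$, $s\ge0$.}
\end{equation}
In particular, $v$ is Lipschitz, $v(\cdot,0)=u_0$, and $v$ satisfies \eqref{growth}.
\end{lem}

\begin{proof}
Taking $a=x$ gives $f_p\le u_0$, and equality holds for $p\ge K$ because $u_0$ is $K$-Lipschitz. As $H$ is non-decreasing, this proves \eqref{bounds} and shows that the supremum in \eqref{def v} may be taken over $[0,K]$. The function $p\mapsto f_p(x)-tH(p)$ is an infimum of continuous functions, hence upper semicontinuous, so the supremum is attained at some $p\in[0,K]$. For this $p$ the triangle inequality gives
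\[
v(y,s)\ge f_p(y)-sH(p)\ge f_p(x)-p\,d(x,y)-sH(p),
\]
which is \eqref{cone} since $f_p(x)=v(x,t)+tH(p)$.
\end{proof}

\section{Convexity preserving properties}\label{sec main}

Busemann's condition and the convexity of $u_0$ are used only in the next lemma.

\begin{lem}[Convexity of the Hopf formula]\label{lem convex}
If $\X$ is a Busemann space and $u_0$ is geodesically convex, then $v$ is jointly convex.
\end{lem}

\begin{proof}
Let $x,y,a,b\in\X$, and put $z=m(x,y)$ and $c=m(a,b)$. By \eqref{busemann} and the convexity of $u_0$,
\[
2f_p(z)\le2u_0(c)+2p\,d(c,z)\le\bigl(u_0(a)+p\,d(a,x)\bigr)+\bigl(u_0(b)+p\,d(b,y)\bigr).
\]
Hence $2f_p(z)\le f_p(x)+f_p(y)$. Subtracting $(t+s)H(p)$ and taking the supremum over $p$, we get
\[
2v\Bigl(m(x,y),\frac{t+s}{2}\Bigr)\le v(x,t)+v(y,s).
\]
Thus the continuous function \eqref{joint} is midpoint convex, and therefore convex.
\end{proof}

\begin{prop}[Verification]\label{prop verify}
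If $v$ is jointly convex, then it is a metric viscosity solution of \eqref{hj}.
\end{prop}

\begin{proof}
Let $\psi=\psi_1+\psi_2$ be a test function of the relevant type in Definition \ref{def viscosity}. Derivatives and slopes are evaluated at the extremum point $(x,t)$, where $t>0$.

\emph{Subsolution.} Suppose that $v-\psi$ has a local maximum at $(x,t)$. With $p$ as in \eqref{cone},
\[
\psi(y,s)-\psi(x,t)\ge-p\,d(x,y)-(s-t)H(p)\quad\text{for $(y,s)$ near $(x,t)$.}
\]
Setting $y=x$ gives $\partial_t\psi=-H(p)$. Setting $s=t$ gives $|\nabla^-\psi|\le p$, so that
\[
|\nabla\psi_1|=|\nabla^-\psi_1|\le|\nabla^-\psi|+|\nabla\psi_2|\le p+|\nabla\psi_2|^*.
\]
Since $H$ is non-decreasing, \eqref{sub} follows.

\emph{Supersolution.} Suppose that $v-\psi$ has a local minimum at $(x,t)$, and put $q=|\nabla\psi_1|+|\nabla\psi_2|^*\ge|\nabla\psi|$. Fix $a\in\X$ and a geodesic $\gamma$ from $x$ to $a$. For small $\lambda>0$, joint convexity between $(x,t)$ and $(a,0)$ and then the minimum property give
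\begin{align*}
u_0(a)-v(x,t)
&\ge\frac{v(\gamma_\lambda,t-\lambda t)-v(x,t)}{\lambda}\\
&\ge\frac{\psi(\gamma_\lambda,t-\lambda t)-\psi(\gamma_\lambda,t)}{\lambda}
+\frac{\psi(\gamma_\lambda,t)-\psi(x,t)}{\lambda}.
\end{align*}
Let $\lambda\to0$ in the last line. The first quotient tends to $-t\,\partial_t\psi$, by the mean value theorem and the continuity of $\partial_t\psi$. The second has lower limit at least $-q\,d(a,x)$, because $d(\gamma_\lambda,x)=\lambda\,d(a,x)$. Therefore
\[
v(x,t)-t\,\partial_t\psi\le u_0(a)+q\,d(a,x).
\]
Taking the infimum over $a$ and using \eqref{def v}, we obtain
\[
v(x,t)-t\,\partial_t\psi\le f_q(x)\le v(x,t)+tH(q).
\]
Since $t>0$, this gives $\partial_t\psi+H(q)\ge0$, which is \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem convex} and Proposition \ref{prop verify}, $v$ is a jointly convex solution of \eqref{hj}. By Lemma \ref{lem cone} it lies in the uniqueness class of Theorem \ref{thm unique}, so $u=v$. Taking $s=t$ in \eqref{joint} shows that $u(\cdot,t)$ is geodesically convex.
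\end{proof}

\begin{rmk}
The essential use of monotonicity is in the subsolution test, where the slope of $f_p$ is only known to be at most $p$. The hypothesis cannot be dropped: \cite[Section 5.2]{LN} gives a counterexample on the half line with $H(p)=-p$.
\end{rmk}

\section{Remarks on convexity preserving in Busemann NPC spaces}\label{sec npc}

A geodesic space is a \emph{Busemann NPC space} if each point $o$ is the center of a closed ball $B$ of positive radius such that \eqref{busemann} holds for $a,b,x,y\in B$. Taking $a=b=o$ shows that $B$ contains the midpoints of its pairs of points, so $B$ is itself a Busemann space. Distant points may have several midpoints, and a continuous function $f$ is called \emph{weakly geodesically convex} if $2\inf_{M(x,y)}f\le f(x)+f(y)$ for all $x,y$.

Preservation of this property is proved in \cite[Theorem 5.1]{LN} when $H$ is convex and superlinear and the radius of $B$ is independent of $o$. The case of general non-decreasing $H$ is left open in \cite[Section 5.2]{LN}. Since Proposition \ref{prop verify} holds in every geodesic space, we can remove both restrictions.

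\begin{thm}[Preservation of convexity in Busemann NPC spaces]\label{thm npc}
The conclusions of Theorem \ref{thm main} hold if $\X$ is a complete Busemann NPC space, $H$ is continuous and non-decreasing, and $u_0$ is Lipschitz and weakly geodesically convex. In particular, $u(\cdot,t)$ is convex along every geodesic.
\end{thm}

\begin{proof}
We use the Cartan-Hadamard theorem of Alexander and Bishop \cite{AB} (see also \cite[Theorem II.4.1]{BH}): if every point of a complete geodesic space $\X$ has a neighborhood that is a Busemann space, then the universal cover $\widetilde\X$, with the induced length metric $\tilde d$, is a Busemann space.

The covering map $\pi$ is a local isometry and preserves the length of curves. Hence it is $1$-Lipschitz, and every lift of a geodesic is a geodesic. It follows that
\begin{equation}\label{quotient}
d(a,\pi(\tilde x))=\min_{\pi(\tilde a)=a}\tilde d(\tilde a,\tilde x)\quad\text{for all $a\in\X$, $\tilde x\in\widetilde\X$.}
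\end{equation}
Geodesics of $\widetilde\X$ project to local geodesics of $\X$, and midpoints in $\X$ are locally unique. So the Lipschitz function $u_0\circ\pi$ is locally convex, and hence convex, along each geodesic of $\widetilde\X$. By Lemma \ref{lem convex}, the function $\tilde v$ obtained from $u_0\circ\pi$ by \eqref{def v} is jointly convex.

By \eqref{quotient} we have $\tilde v(\tilde x,t)=v(\pi(\tilde x),t)$. Lifting geodesics, we see that $v$ is jointly convex. Lemma \ref{lem cone}, Proposition \ref{prop verify} and Theorem \ref{thm unique} now give $u=v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~B. Alexander and R.~L. Bishop,
The Hadamard-Cartan theorem in locally convex metric spaces,
\emph{Enseign. Math.} 36 (1990), 309--320.

\bibitem{ALL} O.~Alvarez, J.-M. Lasry and P.-L. Lions,
Convex viscosity solutions and state constraints,
\emph{J. Math. Pures Appl.} 76 (1997), 265--288.

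\bibitem{AF} L.~Ambrosio and J.~Feng,
On a class of first order Hamilton-Jacobi equations in metric spaces,
\emph{J. Differential Equations} 256 (2014), 2194--2245.

\bibitem{BE} M.~Bardi and L.~C. Evans,
On Hopf's formulas for solutions of Hamilton-Jacobi equations,
\emph{Nonlinear Anal.} 8 (1984), 1373--1381.

\bibitem{BH} M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DM} T.~Dominguez and J.-C. Mourrat,
\emph{Statistical mechanics of mean-field disordered systems: a Hamilton-Jacobi approach},
arXiv:2311.08976.

\bibitem{GS1} W.~Gangbo and A.~\'Swi\k{e}ch,
Optimal transport and large number of particles,
\emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1397--1441.

\bibitem{GS2} W.~Gangbo and A.~\'Swi\k{e}ch,
Metric viscosity solutions of Hamilton-Jacobi equations depending on local slopes,
\emph{Calc. Var. Partial Differential Equations} 54 (2015), 1183--1218.

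\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii and M.-H. Sato,
Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains,
\emph{Indiana Univ. Math. J.} 40 (1991), 443--470.

\bibitem{GHN} Y.~Giga, N.~Hamamuki and A.~Nakayasu,
Eikonal equations in metric spaces,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 49--66.

\bibitem{Ho} E.~Hopf,
Generalized solutions of non-linear equations of first order,
\emph{J. Math. Mech.} 14 (1965), 951--973.

\bibitem{Kor} N.~J. Korevaar,
Convex solutions to nonlinear elliptic and parabolic boundary value problems,
\emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem{LL} D.~Lin and Q.~Liu,
Convexity preservation for first-order nonlinear evolution equations with Neumann-type boundary conditions,
arXiv:2610.11509.

\bibitem{LR} P.-L. Lions and J.-C. Rochet,
Hopf formula and multitime Hamilton-Jacobi equations,
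\emph{Proc. Amer. Math. Soc.} 96 (1986), 79--84.

\bibitem{LN} Q.~Liu and A.~Nakayasu,
Convexity preserving properties for Hamilton-Jacobi equations in geodesic spaces,
\emph{Discrete Contin. Dyn. Syst.} 39 (2019), 157--183. Numbering refers to arXiv:1710.00504.

\bibitem{LZ} Q.~Liu and X.~Zhou,
Differential games and Hamilton-Jacobi-Isaacs equations in metric spaces,
\emph{Minimax Theory Appl.} 8 (2023).

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets,
\emph{Variational analysis}, Springer, 1998.

\end{thebibliography}

\end{document}
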